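\documentclass[12pt]{amsart}

\usepackage{amsfonts, amsmath, amsthm, amssymb}
\usepackage{microtype}
\usepackage[parfill]{parskip}
\usepackage[colorlinks,citecolor=cyan,linkcolor=magenta]{hyperref}
\usepackage[nameinlink]{cleveref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{constr}[thm]{Construction}

\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hyp}{\mathbb{H}^2}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\Loz}{\mathcal{L}}

\begin{document}

\title[Exact Lagrangians in Anosov Liouville manifolds]{Exact Lagrangian tori and Klein bottles in Anosov Liouville manifolds}
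\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Liouville $4$-manifold associated to a $3$-dimensional Anosov flow with orientable stable and unstable foliations contains an exact Lagrangian torus or Klein bottle if and only if (i) the $3$-manifold contains an embedded incompressible torus, and (ii) the flow is not orbit equivalent to a suspension.
In particular, flows on hyperbolic $3$-manifolds give rise to no closed orientable exact Lagrangians.
This extends results of Cieliebak, Lazarev, Massoni, and Moreno from two algebraic families to all such flows.
The proof takes place in the cotangent bundle of the orbit space.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

A closed Lagrangian submanifold $L$ of an exact symplectic manifold $(V,d\lambda)$ is \textbf{exact} if $\lambda$ integrates to zero over every loop in $L$. It is \textbf{weakly exact} if this holds for those loops that are contractible in $V$. Closed exact Lagrangians are the basic objects of the Fukaya category, so one of the first things to ask about $V$ is whether it has any.

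Let $\phi^t$ be an Anosov flow with orientable stable and unstable foliations on a closed oriented $3$-manifold $M$. A construction of Mitsumatsu \cite{Mit95}, developed further by Hozoori \cite{Hoz24} and Massoni \cite{Mas25}, produces from $\phi^t$ a Liouville form on $V=\R \times M$. The result is called the \textbf{Anosov Liouville manifold} of $\phi^t$. These manifolds include McDuff's original examples \cite{McD91} of Liouville manifolds that are not Weinstein. Having no Weinstein handle decomposition, they lie outside the reach of many of the usual methods for finding or excluding Lagrangians.

A closed surface in $\R \times M$ can be pushed off itself along the first factor. Hence a closed orientable Lagrangian in $V$ has Euler characteristic zero, that is, it is a torus. It is natural to consider both surfaces of Euler characteristic zero together.

\begin{quest} \label{quest:main}
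Which Anosov Liouville manifolds contain an exact Lagrangian torus or Klein bottle?
\end{quest}

The answer is known for the two classical families of Anosov flows, and it differs between them.

\begin{thm}[Cieliebak-Lazarev-Massoni-Moreno \cite{CLMM22}] \label{thm:clmm}
If $\phi^t$ is the suspension of a linear Anosov map of the torus, then $V$ contains no exact Lagrangian torus or Klein bottle. If $\phi^t$ is the geodesic flow of a closed oriented hyperbolic surface, then each simple closed geodesic gives an exact Lagrangian torus in $V$.
\end{thm}

In this paper we answer \Cref{quest:main} for all flows. We call $M$ \textbf{toroidal} if it contains an embedded incompressible torus, and \textbf{atoroidal} otherwise.

\begin{thm} \label{thm:atoroidal}
If $M$ is atoroidal, for instance if $M$ is hyperbolic, then $V$ contains no weakly exact Lagrangian torus or Klein bottle. In particular $V$ contains no closed orientable exact Lagrangian.
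\end{thm}

\begin{thm} \label{thm:toroidal}
If $M$ is toroidal, then $V$ contains an exact Lagrangian torus or Klein bottle if and only if $\phi^t$ is not orbit equivalent to a suspension.
\end{thm}

Both proofs rely on one description of $V$. We state it next, then sketch the two arguments, and then discuss earlier work and what is left open.

\subsection{The cotangent model}

The orbits of the lift of $\phi^t$ to the universal cover form a plane $\Orb$, which carries a stable and an unstable foliation and an action of $G=\pi_1(M)$. Let $U \subset T^*\Orb$ be the set of covectors that are positive on the oriented stable direction. We show in \Cref{prop:model} that, possibly after reversing time, $V$ is the quotient $U/G$ with its tautological $1$-form. Questions about Lagrangians in $V$ thus become questions about the action of $G$ on the plane.

\subsection{Sketch of proof of \Cref{thm:atoroidal}}

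The main step is the following statement. Its hypothesis, recalled in \Cref{defn:branching}, holds for every Anosov flow on a hyperbolic $3$-manifold and for every $\R$-covered Anosov flow.

\begin{thm} \label{thm:cyclic}
Suppose $\phi^t$ has finite branching, and let $L \subset V$ be a closed weakly exact Lagrangian. Then the image of $\pi_1(L)$ in $\pi_1(M)$ is neither trivial nor cyclic.
\end{thm}

Suppose the image is generated by $g$. If $g$ acts properly on $\Orb$, then $L$ lifts to the cotangent bundle of an open annulus, contradicting a theorem of Gromov. The difficulty is that $g$ may represent closed orbits, even infinitely many of them. It then has saddle fixed points, and $\Orb/\langle g \rangle$ is not a surface.

We first enlarge $U$ to a set on which $g$ still acts properly, but whose definition only involves the $g$-invariant stable leaves. On the relevant part of $\Orb$ we then write $g$ as the time one map of a smooth flow. This flow need not preserve the foliations, but its cotangent lift preserves the enlarged set. We obtain a free Hamiltonian circle action on a manifold containing $L$. All of its reduced spaces are planes, and this gives an embedding into $T^*S^1 \times \R^2$, where Gromov's theorem applies.

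\Cref{thm:cyclic} settles the hyperbolic case. On a small Seifert fibered space there are immersed incompressible tori, and we show that two lifts of a Lagrangian in such a homotopy class must intersect.

\subsection{Sketch of proof of \Cref{thm:toroidal}}

By work of Barbot, if $\phi^t$ is not a suspension then an embedded incompressible torus determines a chain of lozenges in $\Orb$. Over each lozenge we take the graph of the differential of a function. Translates of the lozenges can overlap, and the functions must be chosen to keep the graphs disjoint. We arrange for their derivatives along stable leaves to approximate the Hilbert metrics of the stable segments of the lozenges. Overlapping segments are nested, so their Hilbert metrics are different.

The graphs descend to disjoint exact Lagrangian annuli in $V$. We join these near the closed orbits at the corners of the lozenges, using tubes over arcs in a reduced plane. The resulting closed surface has only one period that might be nonzero. At a suitable corner there is infinite area on both sides of the arc, and moving the arc cancels this period.

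\subsection{Earlier work and scope}

The idea of lifting a Lagrangian to a cover that embeds in a cotangent bundle comes from the treatment of torus bundles in \cite{CLMM22}, where the covers are given by explicit formulas. The foliation of $V$ by Lagrangian cylinders and planes over orbits, which underlies our model, is also familiar from that paper. Ruscelli \cite{Rus25} has studied when a given torus transverse to the flow is the projection of a Lagrangian. Our Lagrangians are not required to lie over a prescribed surface. The facts about lozenges that we use are due to Barbot and Fenley.

We do not decide whether $V$ can contain a nonorientable exact Lagrangian of negative Euler characteristic. This case is not covered by \Cref{thm:clmm} either, and \Cref{thm:cyclic} is the only restriction that we prove on it.

\subsection{Outline of paper}

Part 1 consists of \Cref{sec:prelim}, which collects known results, and \Cref{sec:model}, which sets up the cotangent model. In Part 2 we prove \Cref{thm:cyclic} in \Cref{sec:cyclic} and \Cref{thm:atoroidal} in \Cref{sec:atoroidalproof}. In Part 3 we study cycles of lozenges in \Cref{sec:cycles} and prove \Cref{thm:toroidal} in \Cref{sec:toroidalproof}.

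\vspace{0.5cm}
\begin{large}
\begin{center}
\textbf{Part 1. Background}
\end{center}
\end{large}

\section{Preliminaries} \label{sec:prelim}

Throughout, $M$ is a closed connected oriented $3$-manifold, $G=\pi_1(M)$, and $\phi^t$ is a smooth Anosov flow on $M$ whose strong stable and unstable bundles are orientable. We fix a Riemannian metric and unit vector fields $e^s$ and $e^u$ spanning these bundles. Lagrangians are embedded, and closed Lagrangians are connected.

\subsection{Orbit spaces} \label{subsec:orbitspace}

We also write $\phi^t$ for the lifted flow on $\widetilde{M}$. Its space of orbits is the \textbf{orbit space} $\Orb$. The following facts are standard, see \cite{Bar95a}, \cite{Fen94}, and \cite{HPS77}.
\begin{itemize}
    \item $\Orb$ is diffeomorphic to $\R^2$, and $\widetilde{M} \to \Orb$ is a smooth principal $\R$-bundle. In particular $M$ is irreducible and $G$ is torsion free.
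    \item The weak foliations project to two transverse oriented $C^1$ foliations of $\Orb$ by properly embedded lines, the \textbf{stable} and \textbf{unstable leaves}. A stable leaf and an unstable leaf meet at most once. The group $G$ acts smoothly on $\Orb$, preserving both foliations and their orientations.
    \item The stabilizer of a leaf is trivial or infinite cyclic. In the second case it fixes a point of the leaf, and no other point of the leaf has nontrivial stabilizer. Such fixed points are called \textbf{periodic}.
    \item If $g \neq 1$ fixes $a \in \Orb$, then $a$ is a hyperbolic saddle of $g$ with positive eigenvalues, and its two invariant manifolds are the leaves through $a$.
\end{itemize}

Leaves $\ell_n$ \textbf{converge} to a leaf $\ell$ if they contain points converging to a point of $\ell$. The same then holds at every point of $\ell$. Distinct limits of one sequence are said to be \textbf{nonseparated}.

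\begin{defn} \label{defn:branching}
The flow $\phi^t$ has \textbf{finite branching} if neither foliation of $\Orb$ contains infinitely many pairwise nonseparated leaves.
\end{defn}

Suspensions and geodesic flows have no nonseparated leaves at all. We also have the following result.

\begin{thm}[Fenley \cite{Fen98}] \label{thm:finitebranching}
If $M$ is hyperbolic, then $\phi^t$ has finite branching.
\end{thm}

\subsection{Lozenges} \label{subsec:lozenges}

\begin{defn}
A \textbf{lozenge} $\Lambda \subset \Orb$ is a properly embedded copy of a closed square minus two opposite vertices, whose vertical segments lie in stable leaves and whose horizontal segments lie in unstable leaves. The two remaining vertices are the \textbf{corners} of $\Lambda$. Its four \textbf{sides} are open half-leaves issuing from the corners. A \textbf{stable segment} of $\Lambda$ is a nonempty intersection of a stable leaf with the interior $\Lambda^\circ$.
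\end{defn}

A lozenge is determined by one corner and the quadrant which it occupies at that corner. Since $G$ preserves the orientations of the foliations, no element of $G$ exchanges the two corners, and the stabilizer of $\Lambda$ equals the stabilizer of either corner.

\begin{defn}
A \textbf{periodic chain} is a sequence of lozenges $(\Lambda_i)_{i \in \Z}$ such that $\Lambda_i$ has corners $a_i$ and $a_{i+1}$, consecutive lozenges are distinct, and the $a_i$ are periodic points lying in finitely many $G$-orbits. The chain is \textbf{simple} if no $G$-translate of any $a_i$ lies in any $\Lambda_j^\circ$.
\end{defn}

The next statement is part of Barbot's theorem that an embedded incompressible torus can be homotoped to a union of Birkhoff annuli in optimal position. See also \cite[Section 6]{BF13}.

\begin{thm}[Barbot \cite{Bar95b}] \label{thm:barbot}
If $M$ is toroidal and $\phi^t$ is not orbit equivalent to a suspension, then $\Orb$ contains a simple periodic chain.
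\end{thm}

We also need the fact that a scalloped region decomposes into lozenges in two ways.

\begin{thm}[{Fenley \cite[Section 5]{Fen98}}] \label{thm:scalloped}
If $\Orb$ contains a periodic chain in which any two consecutive lozenges share an unstable side, then it contains a periodic chain in which any two consecutive lozenges share a stable side.
\end{thm}

The second chain is automatically simple, by the following well known observation.

\begin{lemma} \label{lemma:pivot}
If $a$ is a corner of two lozenges in adjacent quadrants, then $a$ does not lie in the interior of any lozenge.
\end{lemma}
\begin{proof}
Suppose $a \in \Lambda^\circ$, and consider a quadrant at $a$ that faces a deleted vertex of $\Lambda$. The two half-leaves bounding this quadrant cross two sides of $\Lambda$, and these sides do not meet. On the other hand, if the quadrant contained a lozenge with corner $a$, then any two leaves crossing these two half-leaves would meet inside it. So two opposite quadrants at $a$ contain no lozenge with corner $a$.
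\end{proof}

\subsection{Lagrangians in cotangent bundles}

We use the following results from symplectic topology. Cotangent bundles carry their tautological $1$-forms.

\begin{thm} \label{thm:symp}
\leavevmode
\begin{enumerate}
    \item \textup{(Gromov \cite{Gro85}, see also \cite{ALP94})} Neither $T^*\R^2$ nor $T^*(S^1 \times \R)$ contains a closed weakly exact Lagrangian.
    \item \textup{(Gromov \cite{Gro85})} Every closed exact Lagrangian in $T^*T^2$ meets the zero section.
    \item \textup{(Laudenbach-Sikorav \cite{LS85})} No compactly supported Hamiltonian isotopy of $T^*(S^1 \times \R)$ moves the zero section off the conormal bundle of $S^1 \times \{0\}$.
    \item \textup{(Dimitroglou Rizell-Goodman-Ivrii \cite{DGI16})} Every exact Lagrangian torus in $T^*T^2$ is Hamiltonian isotopic to the zero section.
\end{enumerate}
\end{thm}

\section{Anosov Liouville manifolds} \label{sec:model}

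In this section we identify $V$ with a quotient of an open subset of $T^*\Orb$, and we fix coordinates around periodic points.

\subsection{The cotangent model}

The construction of \cite{Mit95}, \cite{Hoz24}, and \cite{Mas25} gives a negative and a positive contact form $\alpha_-$ and $\alpha_+$ on $M$, whose kernels meet transversely along the flow direction, such that
$$\lambda = e^{r}\alpha_+ + e^{-r}\alpha_-$$
has nondegenerate differential on $V=\R_r \times M$. These are the only properties of the pair that we use.

Modulo the flow direction, the two contact planes separate the stable direction from the unstable direction \cite{Mit95}. Thus the four functions $\alpha_\pm(e^s)$ and $\alpha_\pm(e^u)$ are nowhere zero, and the two forms have the same sign on exactly one of $e^s$ and $e^u$. Our theorems are unaffected by reversing time, so we may assume that
\begin{equation} \label{eq:signs}
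\alpha_+(e^s)>0, \qquad \alpha_-(e^s)>0, \qquad \alpha_+(e^u)>0>\alpha_-(e^u).
\end{equation}

A covector at $q \in \Orb$ can be regarded as a covector annihilating the flow direction at any point of the orbit $q$. We set
$$U=\{(q,p) \in T^*\Orb \mid p(e^s)>0\}.$$
This is a $G$-invariant open set which meets each fiber in a half-plane $U_q$.

\begin{prop} \label{prop:model}
There is a $G$-equivariant diffeomorphism $\Psi:\R \times \widetilde{M} \to U$ which pulls the tautological form back to $\lambda$.
\end{prop}
\begin{proof}
Let $\Psi(r,m)$ be the covector $e^r\alpha_+ + e^{-r}\alpha_-$ at $m$, regarded as a covector at the orbit of $m$. This map is equivariant, takes values in $U$, and pulls the tautological form back to $\lambda$. As $d\lambda$ is nondegenerate, $\Psi$ is a local diffeomorphism. It therefore suffices to show that for each orbit $q$, the restriction $\R \times q \to U_q$ is proper, for it is then a covering map of a half-plane.

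Fix $m \in q$, and let $J^{s/u}(t)=\|d\phi^t(e^{s/u}(m))\|$. For $p=\Psi(r,\phi^t(m))$ we have
$$p(e^{s/u}(m)) = J^{s/u}(t) \left( e^r\alpha_+(e^{s/u}) + e^{-r}\alpha_-(e^{s/u}) \right),$$
where the second factor is evaluated at $\phi^t(m)$. Suppose $p$ stays in a compact subset of $U_q$. By \eqref{eq:signs}, $J^s(t)\cosh r$ stays between two positive constants, so $t$ is bounded below. If $t \to \infty$ along a sequence, then $|r| \to \infty$ and $|p(e^u(m))| \to \infty$, which is excluded. Hence $t$ is bounded, and then so is $r$.
\end{proof}

From now on we write $V=U/G$. In particular $G$ acts freely and properly on $U$.

\subsection{Linear charts}

The Liouville flow of $U/G$ is fiberwise scaling, so it is complete, and $V$ is the completion of the Liouville domain $[-T,T] \times M$ for large $T$. If we perturb $\phi^t$ slightly, we can perturb $\alpha_\pm$ along with it. This gives a homotopy of Liouville domains, so it changes $V$ only by an exact symplectomorphism \cite[Proposition 11.8]{CE12}. By structural stability it does not change the orbit equivalence class of $\phi^t$.

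For each closed orbit, the logarithms of the two eigenvalues of the return map have irrational ratio for a residual set of perturbations. There are countably many closed orbits. \emph{We therefore assume that this ratio is irrational for all of them}, except in \Cref{subsec:seifert}, where we use an algebraic flow.

\begin{lemma} \label{lemma:chart}
Suppose $g \neq 1$ fixes $a \in \Orb$. There are constants $b \neq 0$ and $\kappa,\epsilon,C>0$, and a $g$-invariant open set $D \subset \Orb$ with smooth coordinates
$$D \cong \{(x,y) \in \R^2 \mid |\rho|<\epsilon\}, \qquad \rho=|x|^\kappa y,$$
with the following properties.
\begin{enumerate}
    \item $g(x,y)=(e^{-b/\kappa}x,e^{b}y)$. The $y$-axis is the oriented stable leaf of $a$, and the $x$-axis is the unstable leaf of $a$.
    \item Every stable leaf that meets $D$ meets the $x$-axis.
    \item The stable foliation of $D$ is directed by a vector field $\partial_y+\sigma\partial_x$, where $\sigma=0$ if $x=0$, and $|y\sigma/x| \leq C|\rho|$ if $x \neq 0$.
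\end{enumerate}
\end{lemma}
\begin{proof}
By Sternberg's theorem \cite{Ste58}, $g$ has the form in (1) in smooth coordinates near $a$. Well inside this chart, take a small product rectangle $R$ for the two foliations around $a$, and a coordinate box $B \subset R$ centered at $a$.

If $q$ and $g^kq$ lie in $R$, then so do the intermediate iterates. Indeed, $R$ consists of the points whose leaves meet the two leaves of $a$ in two given intervals, and $g$ moves points monotonically along each half-leaf of $a$. The box $B$ has the same property for the linear map. Hence the coordinates on $B$ extend equivariantly to a well defined and injective chart on $\bigcup_k g^kB$. Its image contains $\{|\rho|<\epsilon\}$ for small $\epsilon$. This gives (1) and (2).

The function $\sigma$ is bounded on $B$, and $y\sigma/x$ is $g$-invariant. For small $\epsilon$, each point of $D$ with $x \neq 0$ has an iterate in $B$ where $|x|$ exceeds a fixed positive constant. There $|y|$ is at most a constant times $|\rho|$, which gives (3).
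\end{proof}

We call $D$ a \textbf{linear chart} at $a$. We are free to decrease $\epsilon$.

\vspace{0.5cm}
\begin{large}
\begin{center}
\textbf{Part 2. Atoroidal manifolds}
\end{center}
\end{large}

\section{Cyclic covers} \label{sec:cyclic}

The goal of this section is to prove \Cref{thm:cyclic}. We assume that $\phi^t$ has finite branching and fix $g \in G \backslash \{1\}$. Let $P \subset \Orb$ be the union of the $g$-invariant stable leaves. It may be empty.

\subsection{A larger domain of proper action}

\begin{lemma} \label{lemma:invariantleaves}
\leavevmode
\begin{enumerate}
    \item A stable leaf that is preserved by a nonzero power of $g$ is preserved by $g$.
    \item A compact subset of $\Orb$ meets only finitely many $g$-invariant stable leaves. In particular $P$ is closed.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\ell$ be a leaf as in (1). It contains a point with finite $g$-orbit. An orientation preserving homeomorphism of the plane with a finite orbit has a fixed point, by Brouwer's theorem, so $g$ preserves some stable leaf $\ell_0$. It also preserves the orientation and the two sides of $\ell_0$. If $\ell \neq \ell_0$, the finitely many iterates of $\ell$ are disjoint proper lines on one side of $\ell_0$. Their positive ends are linearly ordered, going from one end of $\ell_0$ to the other. As $g$ preserves this order, it preserves each of the lines.

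For (2), suppose distinct invariant leaves $\ell_n$ converge to $\ell$. Each $g^i\ell$ is a limit of the same sequence. By finite branching and (1), $\ell$ is invariant, so it contains a fixed point $a$. For large $n$, the leaf $\ell_n$ meets the unstable leaf of $a$ in a single point other than $a$. This is a second fixed point on that leaf, which is impossible.
\end{proof}

\begin{lemma} \label{lemma:return}
Suppose that $m_n \to m$ and $g^{k_n}\phi^{t_n}(m_n) \to m'$ in $\widetilde{M}$, where $t_n \to +\infty$ and $|k_n| \to \infty$. Then the orbit of $m$ lies in $P$.
\end{lemma}
\begin{proof}
Let $\ell$ and $\ell'$ be the stable leaves of the orbits of $m$ and $m'$. For large $n$, the local strong unstable manifold of $g^{k_n}\phi^{t_n}(m_n)$ meets the weak stable leaf of $m'$. Applying $g^{-k_n}\phi^{-t_n}$ contracts this local manifold by a factor tending to zero. So the leaves $\ell_n=g^{-k_n}\ell'$ converge to $\ell$.

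If $\ell'$ is $g$-invariant, then $\ell=\ell'$ and we are done. Otherwise, by \Cref{lemma:invariantleaves}, we may assume that the $\ell_n$ are distinct and that all of them cross one unstable arc $\tau$ through the orbit of $m$. Let $h=g^{k_1-k_2}$, so that $h\ell_1=\ell_2$. Since $\ell_1$ and $\ell_2$ cross a common transversal, the half-planes on their positive sides are nested. As $g$ preserves coorientations, for every $g$-iterate $\ell_*$ of $\ell_1$ the leaves $h^j\ell_*$, $j \in \Z$, bound a nested sequence of half-planes.

Pass to a subsequence on which $k_n$ is constant modulo $k_1-k_2$. Replacing $h$ by $h^{-1}$ if necessary, we may assume $\ell_n=h^{j_n}\ell_*$ with $j_n$ increasing to $\infty$. For $j_n<j<j_{n+1}$, the leaf $h^j\ell_*$ separates $\ell_n$ from $\ell_{n+1}$, so it crosses $\tau$ between them. Hence the full sequence $h^j\ell_*$ converges to $\ell$ as $j \to \infty$. It then converges to $h^i\ell$ for every $i$. By finite branching and \Cref{lemma:invariantleaves}, $\ell$ is $g$-invariant.
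\end{proof}

We now add to $U$ all covectors at points outside $P$. That is, we consider the $g$-invariant open set
$$U^+ = U \cup T^*(\Orb \backslash P).$$

\begin{prop} \label{prop:proper}
The group $\langle g \rangle$ acts properly on $U^+$. In particular it acts properly on $\Orb \backslash P$.
\end{prop}
\begin{proof}
Otherwise there are sequences $(q_n,p_n) \to (q,p)$ and $g^{k_n}(q_n,p_n) \to (q',p')$ in $U^+$ with $|k_n| \to \infty$. Choose convergent sequences $m_n \to m$ and $m'_n \to m'$ in $\widetilde{M}$ lying over $q_n$ and $g^{k_n}q_n$ respectively. Then $m'_n=g^{k_n}\phi^{t_n}(m_n)$ for some $t_n$. Since $G$ acts properly on $\widetilde{M}$, we have $|t_n| \to \infty$. Passing to a subsequence and exchanging the roles of the two sequences if necessary, we may assume $t_n \to +\infty$.

By \Cref{lemma:return}, $q \in P$, so $p(e^s(m))>0$. But then
$$(g^{k_n}p_n)(e^s(m'_n)) = \frac{p_n(e^s(m_n))}{\|d\phi^{t_n}(e^s(m_n))\|} \to \infty,$$
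contradicting the convergence to $p'$. The second statement follows by restricting to the zero section.
\end{proof}

\subsection{A circle action}

Let $K \subset \Orb$ be a connected set which is the union of the $g$-iterates of a compact set. By \Cref{lemma:invariantleaves}, $K$ meets finitely many invariant stable leaves $\ell_1,\dots,\ell_k$, where possibly $k=0$. Delete all the other invariant stable leaves from $\Orb$, and let $\Orb'$ be the component of the result that contains $K$. Then $\Orb'$ is a $g$-invariant open disc. The leaves $\ell_i$ cut it into $g$-invariant open discs $B_0,\dots,B_k$, and the dual graph of this decomposition is a tree. Let $a_i$ be the fixed point on $\ell_i$.

\begin{constr} \label{constr:flow}
We construct a smooth complete flow on $\Orb'$ whose time one map is $g$.

Take a linear chart $D_i$ at each $a_i$. By \Cref{lemma:chart}(2), the only invariant stable leaf meeting $D_i$ is $\ell_i$, so $D_i \subset \Orb'$. On $D_i$, the map $g$ is the time one map of the vector field
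\begin{equation} \label{eq:xi}
\xi = b\left(-\tfrac{1}{\kappa}x\partial_x + y\partial_y\right),
\end{equation}
where $b$ and $\kappa$ depend on $i$.

By \Cref{prop:proper}, each $B_j/\langle g \rangle$ is an orientable surface with fundamental group $\Z$, hence an open annulus. If $\ell_i$ is adjacent to $B_j$, then $(D_i \cap B_j)/\langle g \rangle$ is a collar $\{|\rho|<\epsilon\}$ of an essential circle in this annulus, namely the image of an unstable half-leaf of $a_i$. These finitely many circles are disjoint. After decreasing $\epsilon$, their collars have disjoint compact closures.

On each closed collar, $\xi$ generates a free action of $\R/\Z$ whose orbits represent $g$. The regions between and beyond the collars are annuli. Since the group of orientation preserving diffeomorphisms of the circle is connected, these actions extend to a free action of $\R/\Z$ on all of $B_j/\langle g \rangle$, with orbits representing $g$. This lifts to a flow on $B_j$ with time one map $g$.

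The flows on the $B_j$ and on the $D_i$ agree where they overlap, so they define a flow on $\Orb'$. We denote its generator by $\xi$. It is tangent to each $\ell_i$ and vanishes only at the points $a_i$.
\end{constr}

Let $W=U^+ \cap T^*\Orb'$. Thus $W$ is obtained from $T^*\Orb'$ by deleting the covectors with $x=0$ and $p_y \leq 0$ in each chart $D_i$. The cotangent lift of our flow preserves $W$ and the tautological form, and has moment map
$$\mu(q,p)=p(\xi).$$
By \Cref{prop:proper}, the subgroup $\Z \subset \R$ acts properly on $W$. Hence $\R$ acts properly, and therefore freely. In particular $\mu$ is a submersion on $W$, and $Q=W/\R$ is a Hausdorff $3$-manifold.

\begin{lemma} \label{lemma:planes}
Every fiber of $\mu:Q \to \R$ is diffeomorphic to $\R^2$.
\end{lemma}
\begin{proof}
It suffices to show that each level set $W_c=W \cap \mu^{-1}(c)$ is contractible, as it is a principal $\R$-bundle over the corresponding fiber in $Q$.

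Over a point of $B_j$, the set $W_c$ is an affine line. Over $\ell_i$, it is given by the conditions $byp_y=c$ and $p_y>0$, with $p_x$ arbitrary.

If $c \neq 0$, these conditions have an affine line of solutions when $byc>0$, and none otherwise. So $W_c$ is an affine line bundle over the complement of $k$ disjoint properly embedded closed rays in the disc $\Orb'$. This is contractible.

If $c=0$, the solutions over $\ell_i$ form the half-plane $U_{a_i}$. Along this half-plane we have $\partial\mu/\partial y=bp_y \neq 0$, so $x$ restricts to a submersion on $W_0$ there. Hence $U_{a_i}$ is a properly embedded surface in $W_0$, whose two sides lie over the two discs adjacent to $\ell_i$. The components of the complement of these surfaces are line bundles over the $B_j$. So $W_0$ is made of contractible pieces glued along contractible surfaces in the pattern of a tree, and is contractible.
\end{proof}

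\begin{prop} \label{prop:embedding}
There is an embedding $W/\langle g \rangle \to T^*(S^1 \times \R)$ which preserves the tautological forms up to an exact form, and which takes loops representing $g$ to generators of the fundamental group.
\end{prop}
\begin{proof}
A surjective submersion all of whose fibers are diffeomorphic to $\R^2$ is a locally trivial bundle \cite[Corollary 31]{Mei02}. By \Cref{lemma:planes}, $Q$ therefore has global coordinates $(\mu,u,v) \in \R^3$. Trivializing the bundle $W \to Q$ gives a fourth coordinate $\theta$, in which the flow is generated by $\partial_\theta$ and $g$ acts by $\theta \mapsto \theta+1$.

The tautological form is invariant and takes the value $\mu$ on $\partial_\theta$, so
$$\lambda=\mu\,d\theta + A_1\,d\mu + A_2\,du + A_3\,dv,$$
where the $A_i$ are functions on $Q$. Choose a function $F$ on $Q$ with $\partial_vF=A_3$, and set $A=A_1-\partial_\mu F$ and $B=A_2-\partial_uF$. Then
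$$\lambda = \mu\,d(\theta-A) + B\,du + d(F+\mu A).$$
Since $d\lambda$ is nondegenerate, $\partial_vB$ is nowhere zero. Hence $B$ is strictly monotone in $v$, and the map with base coordinates $(\theta-A,u)$ and fiber coordinates $(\mu,B)$ embeds $W$ in $T^*\R^2$. It descends to the required embedding.
\end{proof}

\subsection{Proof of \Cref{thm:cyclic}}

If $\pi_1(L)$ has trivial image, then $L$ lifts to a closed exact Lagrangian in $U \subset T^*\Orb$, contradicting \Cref{thm:symp}(1).

Suppose the image is $\langle g \rangle$ with $g \neq 1$. Then $L$ lifts to $U/\langle g \rangle$, and the preimage of this lift in $U$ is connected. Let $K$ be the projection of the preimage to $\Orb$. With $W$ as above, the lift lies in $W/\langle g \rangle$, so \Cref{prop:embedding} embeds $L$ as a Lagrangian in $T^*(S^1 \times \R)$. The periods of $\lambda$ on $L$ are unchanged, and a loop in $L$ is contractible in $T^*(S^1 \times \R)$ exactly when it is contractible in $V$. So the new embedding is weakly exact, again contradicting \Cref{thm:symp}(1). \qed

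\section{Proof of \Cref{thm:atoroidal}} \label{sec:atoroidalproof}

Suppose $M$ is atoroidal and $L \subset V$ is a weakly exact Lagrangian torus or Klein bottle. The image $H$ of $\pi_1(L)$ in $G$ is virtually abelian. By geometrization, $M$ is hyperbolic or Seifert fibered.

\subsection{Hyperbolic manifolds}

If $M$ is hyperbolic, then every virtually abelian subgroup of $G$ is trivial or cyclic. This contradicts \Cref{thm:finitebranching} and \Cref{thm:cyclic}.

\subsection{Small Seifert fibered spaces} \label{subsec:seifert}

This case uses two further results. By Ghys \cite{Ghy84} and Barbot \cite{Bar96}, an Anosov flow with orientable foliations on a Seifert fibered space is orbit equivalent to the geodesic flow on $G \backslash \widetilde{\mathrm{PSL}}_2\R$, for an embedding of $G$ as a cocompact lattice. By Bowden and Massoni \cite{BM25}, orbit equivalent Anosov flows, with the manifolds and foliations oriented compatibly, have exact symplectomorphic Anosov Liouville manifolds. We may thus assume that $\phi^t$ is this geodesic flow. As $M$ is atoroidal, $G$ acts on $\Hyp$ through a triangle group.

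We first describe $U$. Let $\psi$ be the connection form on $T^1\Hyp$, with its sign chosen so that $\psi(e^s)>0$. It annihilates the flow direction, and $d\psi$ is the pullback of an invariant area form on $\Hyp$. Along an orbit we have $\psi(d\phi^t(e^s))=e^{-t}\psi(e^s)$. So each element of $U$ can be written uniquely as $\psi+\eta$ at a point of its orbit, where $\eta$ annihilates the weak stable plane. The weak stable leaves are the fibers of the endpoint map to $\partial\Hyp$, so $\eta$ is a covector on the universal cover $\R$ of $\partial\Hyp$. This gives an equivariant symplectomorphism
$$U \cong T^*\R \times \Hyp,$$
where the right side has the product symplectic form and the diagonal action.

By \Cref{thm:cyclic}, the torsion free group $H$ is neither trivial nor cyclic, so $\pi_1(L) \to H$ is an isomorphism. Hence $H$ has a finite index subgroup $\langle h,c \rangle \cong \Z^2$, where $h$ is central in $G$ and $c$ acts on $\Hyp$ as a hyperbolic isometry. Moreover $H$ preserves the axis $A_1$ of $c$. Some translate $A_2=\gamma A_1$, $\gamma \in G$, crosses $A_1$ transversely. Indeed, otherwise $A_1$ would cover a simple closed geodesic, or an embedded arc between two cone points of order two, and a hyperbolic triangle orbifold has neither.

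Let $\widetilde{L} \subset U$ be the lift of $L$ with stabilizer $H$. As $\gamma \notin H$, the cylinders $C_1=\widetilde{L}/\langle h \rangle$ and $C_2=\gamma C_1$ are disjoint in
$$N=U/\langle h \rangle=T^*S^1 \times \Hyp.$$
We write $p$ for the fiber coordinate on $T^*S^1$.

\begin{lemma} \label{lemma:straighten}
For $i=1,2$, there is a constant $p_i$, a curve $E_i$ at constant distance from $A_i$, and a bounded neighborhood $N_i$ of $A_i$ with the following property. For each compact set $K \subset \Hyp$, some compactly supported Hamiltonian isotopy of $N$ takes $\{p=p_i\} \times E_i$ to a cylinder that lies over $N_i$ and agrees with $C_i$ over $K$. Moreover $p_1=p_2$.
\end{lemma}
\begin{proof}
We treat $i=1$, the other case being the same. Choose Darboux coordinates $(t,n) \in \R^2$ on $\Hyp$ in which $c$ acts by $t \mapsto t+1$ and the level sets of $n$ are the curves at constant distance from $A_1$. After replacing $c$ by a power, its action on $T^*S^1$ is the time one map of a complete Hamiltonian flow $\Phi^t$, with Hamiltonian $J$. For a function $\beta(t)$, the Hamiltonian $\beta(t)J$ has time one map
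$$\Theta_\beta(z,t,n)=\left(\Phi^{\beta(t)}(z),\ t,\ n \pm \beta'(t)J(z)\right),$$
with the sign fixed by conventions. Let $\Theta$ be this map for $\beta(t)=t$. It conjugates the translation $t \mapsto t+1$ to the action of $c$ on $N$.

Thus $\Theta^{-1}(C_1)$ covers a Lagrangian torus in $T^*S^1 \times T^*S^1$ whose inclusion is a homotopy equivalence. A fiberwise translation makes this torus exact. By \Cref{thm:symp}(4), it is the image of some $\{p=p_1,\ n=n_1\}$ under a compactly supported Hamiltonian isotopy. Set $E_1=\{n=n_1\}$. The isotopy lifts to an isotopy of $N$ whose Hamiltonian is periodic in $t$ and supported where $|p|$ and $|n|$ are bounded.

Given a large number $R$, multiply this Hamiltonian by a compactly supported function of $t$ which takes values in $[0,1]$, equals $1$ on $[-2R,2R]$, and has slope at most $1$. The resulting isotopy has speed bounded independently of $R$. So it takes $\{p=p_1\} \times E_1$ to a cylinder which agrees with $\Theta^{-1}(C_1)$ where $|t| \leq R$, and on which $|p|$ and $|n|$ are bounded independently of $R$.

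Now apply $\Theta_\beta$, where $\beta$ is compactly supported, $\beta(t)=t$ near $[-R,R]$, and $|\beta'| \leq 1$. This moves only a compact part of the cylinder, so it can also be realized with compact support. The result agrees with $C_1$ where $|t| \leq R$, and $|n|$ remains bounded independently of $R$. This proves the first statement.

Finally, up to a common nonzero factor, $p_i$ is the period of a product primitive of the symplectic form over a loop in $C_i$ representing $h$. The map $\gamma$ changes this primitive by an exact form, so $p_1=p_2$.
\end{proof}

Since $A_1$ and $A_2$ cross, $N_1 \cap N_2$ is bounded. Apply \Cref{lemma:straighten} with $K \supset N_1 \cap N_2$. The two resulting cylinders are disjoint, so a compactly supported Hamiltonian isotopy moves $\{p=p_1\} \times E_1$ off $\{p=p_1\} \times E_2$.

The curves $E_1$ and $E_2$ meet once, transversely, and divide $\Hyp$ into four regions of infinite area. By Moser's argument, there is an area preserving diffeomorphism $\Hyp \to T^*\R$ taking them to the zero section and a fiber. After translating $p$, we obtain a contradiction to \Cref{thm:symp}(3). This completes the proof of \Cref{thm:atoroidal}. \qed

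\vspace{0.5cm}
\begin{large}
\begin{center}
\textbf{Part 3. Toroidal manifolds}
\end{center}
\end{large}

\section{Cycles of lozenges} \label{sec:cycles}

In this section we select a family of lozenges and construct disjoint Lagrangian graphs over them. We resume the assumption on eigenvalues made in \Cref{sec:model}.

\subsection{Choosing a cycle}

\begin{defn} \label{defn:cycle}
Let $\Loz$ be a $G$-invariant set of lozenges with periodic corners, such that no corner of a member lies in the interior of a member. Form a graph whose vertices are the $G$-orbits of corners and whose edges are the $G$-orbits of members. We call $\Loz$ a \textbf{cycle of lozenges} if this graph is a circle.

In this case each corner $a$ belongs to exactly two members. We say that $a$ is a \textbf{crossing corner} if these lie on opposite sides of the stable leaf of $a$.
\end{defn}

Here the half-edges at the vertex $G \cdot a$ correspond to the members with corner $a$, because the stabilizer of $a$ preserves each quadrant.

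\begin{prop} \label{prop:cycle}
If $M$ is toroidal and $\phi^t$ is not orbit equivalent to a suspension, then there is a cycle of lozenges with a crossing corner.
\end{prop}
\begin{proof}
The translates of a simple periodic chain define a finite graph as in \Cref{defn:cycle}, and the chain traces out an infinite path in it without backtracking. A shortest closed subpath is an embedded circle, which gives a cycle of lozenges. By \Cref{thm:barbot}, we obtain at least one cycle in this way.

Suppose this cycle has no crossing corner. Then the two members at each corner share an unstable side. Following members from corner to corner produces a chain to which \Cref{thm:scalloped} applies. We get a periodic chain in which consecutive lozenges share stable sides, and it is simple by \Cref{lemma:pivot}.

Extract a cycle from the new chain. If it has at least two edges, then any interior vertex of the chosen subpath is a crossing corner. If it has one edge, then its two half-edges come from the two corners of one lozenge. They occupy opposite quadrants, so the corner is again crossing.
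\end{proof}

We fix such a cycle $\Loz$. From here on, a \emph{corner} means a corner of a member of $\Loz$. For one corner in each $G$-orbit, we choose a linear chart for a generator of its stabilizer, and we transport these charts by $G$.

\subsection{Hilbert metrics}

Recall that stable leaves have canonical affine structures. For $m$ and $m'$ on one strong stable manifold, the ratio
$$\|d\phi^t(e^s(m'))\| \,/\, \|d\phi^t(e^s(m))\|$$
converges locally uniformly to a positive limit as $t \to \infty$. Multiplying arclength by this limit defines a length element on the corresponding stable leaf of $\Orb$, and changing $m$ only rescales it. The resulting affine structures are $G$-invariant, and their length elements vary continuously from leaf to leaf. On the stable leaf of a corner, the coordinate $y$ is affine, since a $C^1$ coordinate linearizing a contraction of a line is unique up to scale.

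A bounded interval $I=(z_0,z_1)$ in an affine line carries the \textbf{Hilbert metric}
$$h_I=\left(\frac{1}{z-z_0}+\frac{1}{z_1-z}\right)dz.$$
For a half-line we omit one of the two terms. This metric is projectively invariant. If $I' \subset I$ has $h_I$-length at most $d$, then
\begin{equation} \label{eq:hilbert}
h_{I'} \geq (1-e^{-d})^{-1}h_I \quad \text{on } I'.
\end{equation}
To check this, normalize so that $I=(0,\infty)$ and $I'=(1,z_1)$ with $z_1 \leq e^d$. Then $h_{I'}/h_I \geq z/(z-1)$.

For $\Lambda \in \Loz$, let $h_\Lambda$ be the continuous positive $1$-form along the stable foliation of $\Lambda^\circ$ that restricts to the Hilbert metric of each stable segment. As stable segments approach a stable side of $\Lambda$, they converge to that entire half-leaf. So $h_\Lambda$ extends continuously to the two stable sides, where it equals $dy/|y|$.

\begin{lemma} \label{lemma:gap}
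There is a constant $\eta>1$ with the following properties.
\begin{enumerate}
    \item At any point in the interior of two distinct members $\Lambda,\Lambda' \in \Loz$, we have $h_{\Lambda'} \geq \eta h_\Lambda$ or $h_\Lambda \geq \eta h_{\Lambda'}$.
    \item At any point where the stable leaf of a corner meets the interior of $\Lambda' \in \Loz$, we have $h_{\Lambda'} \geq \eta\,dy/|y|$ in the linear chart at that corner.
\end{enumerate}
\end{lemma}
\begin{proof}
We first show that stable segments $I$ and $I'$ of distinct members $\Lambda$ and $\Lambda'$ are disjoint, or else one contains the closure of the other. Suppose they intersect. They cannot share an endpoint, since the unstable leaf through it contains only one periodic point, and $\Lambda$ and $\Lambda'$ would occupy the same quadrant there.

Write $\mathcal{S}(\Lambda)$ for the set of stable leaves meeting $\Lambda^\circ$. Suppose an endpoint $z$ of $I'$ lies in $I$. Then $z$ is on an unstable side of $\Lambda'$. The leaf containing this side meets $\Lambda^\circ$ in a bounded interval which contains no corner, and which is therefore a proper subset of the side. Hence $\mathcal{S}(\Lambda) \subsetneq \mathcal{S}(\Lambda')$. By symmetry, no endpoint of $I$ can lie in $I'$. So $\overline{I'} \subset I$, as claimed.

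For (1), assume $\overline{I'} \subset I$, and let $g$ generate the stabilizer of $\Lambda$. Use the foliations to identify the union of $\Lambda^\circ$ and its stable sides with $[0,1] \times \mathcal{J}$, where $\mathcal{J}$ is an open interval of unstable leaves on which $g$ acts without fixed points. Write $I'=\{x\} \times \mathcal{J}'$. Since $\mathcal{S}(g\Lambda') \supset \mathcal{S}(\Lambda)$, the interval $\{x\} \times g\mathcal{J}'$ is a stable segment of $g\Lambda'$. The relatively compact intervals $\mathcal{J}'$ and $g\mathcal{J}'$ cannot be nested, so they are disjoint.

Thus $I'$ lies in a segment of the form $\{x\} \times [j,gj]$. The $h_\Lambda$-length of this segment is a continuous $g$-invariant function of $(x,j) \in [0,1] \times \mathcal{J}$. It is bounded because $g$ acts cocompactly. As $\Loz/G$ is finite, (1) follows from \eqref{eq:hilbert}.

For (2), let $a$ be the corner, let $g$ generate its stabilizer, and let $I'$ be the stable segment in question. The point $a$ is not in the interior of $\Lambda'$, and it is not on a side since it is periodic. So $\overline{I'}$ lies in an open half-leaf of $a$. Again $I'$ and $gI'$ are not nested, hence are disjoint. The length of $I'$ with respect to $dy/|y|$ is therefore at most $|b|$, and \eqref{eq:hilbert} applies.
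\end{proof}

\subsection{Lagrangian graphs}

Let $\Lambda \in \Loz$ have stabilizer $\langle g \rangle$. The open annulus $A_\Lambda=\Lambda^\circ/\langle g \rangle$ has one end for each corner of $\Lambda$. In the linear chart at a corner, the sets $\{0<|\rho|<\epsilon'\}$ in the quadrant of $\Lambda$ give a neighborhood basis of the corresponding end. The stable segments are the fibers of a $C^1$ fibration $A_\Lambda \to S^1$, and each runs from one end to the other.

\begin{prop} \label{prop:graphs}
There is a $G$-equivariant family of smooth functions $f_\Lambda:\Lambda^\circ \to \R$, $\Lambda \in \Loz$, with the following properties.
\begin{enumerate}
    \item The graphs $Z_\Lambda$ of $df_\Lambda$ lie in $U$ and are pairwise disjoint.
    \item Where $\Lambda^\circ$ meets the stable leaf of a corner, $|y\,df_\Lambda(\partial_y)|>1$ in the chart at that corner.
    \item Near each end of $A_\Lambda$, we have $f_\Lambda=\mathrm{sign}(y)\log|\rho|$ in the chart at the corresponding corner.
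\end{enumerate}
\end{prop}
\begin{proof}
It suffices to find, for one $\Lambda$ in each $G$-orbit, a smooth function on $A_\Lambda$ that satisfies (3) and whose derivative along the stable leaves lies between $\eta^{-1/3}h_\Lambda$ and $\eta^{1/3}h_\Lambda$. Properties (1) and (2) then follow from \Cref{lemma:gap}.

Near each end let $v=\mathrm{sign}(y)\log|\rho|$. This tends to $-\infty$ at the lower end of the stable segments and to $+\infty$ at the upper end. By \Cref{lemma:chart}(3), along stable leaves we have
$$dv=\left(1+\kappa\frac{y\sigma}{x}\right)\frac{dy}{|y|}=(1+O(|\rho|))\frac{dy}{|y|}.$$
Since $h_\Lambda$ extends continuously to $dy/|y|$ on the stable side, the ratio $h_\Lambda/dv$ tends to $1$ uniformly at both ends. Extend $v$ from small neighborhoods of the ends to a $C^1$ function with positive derivative along the stable leaves. We obtain $C^1$ coordinates $(v,\theta) \in \R \times S^1$ on $A_\Lambda$ in which $\theta$ is constant on stable leaves, and $h_\Lambda=k(v,\theta)\,dv$ with $k$ continuous, positive, and tending to $1$ as $|v| \to \infty$.

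Approximate $k$ uniformly by a function $k_1$ that is smooth in these coordinates and equals $1$ for large $|v|$. Let $\beta(v)$ be a compactly supported smooth function with integral $1$ and very small supremum norm, and set
$$k_2(v,\theta)=k_1(v,\theta)-\beta(v)\int_\R (k_1(v',\theta)-1)\,dv'.$$
Then $k_2$ is as close to $k$ as we wish, and the $C^1$ function
$$v+\int_{-\infty}^v (k_2(v',\theta)-1)\,dv'$$
has leafwise derivative $k_2\,dv$ and equals $v$ near both ends. It is smooth on $A_\Lambda$ outside a compact set. A $C^1$-small compactly supported smoothing gives $f_\Lambda$.
\end{proof}

\section{Proof of \Cref{thm:toroidal}} \label{sec:toroidalproof}

\subsection{Suspensions}

We first note that the obstruction in \Cref{thm:clmm} applies to any flow that is orbit equivalent to a suspension. In this case $G=\Z^2 \rtimes \Z$ with hyperbolic monodromy, the subgroup $\Z^2$ acts freely and properly on $\Orb$ with quotient a torus, and every virtually abelian subgroup of $G$ is cyclic or lies in $\Z^2$.

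Let $L \subset V$ be an exact Lagrangian torus or Klein bottle. By \Cref{thm:cyclic}, the image of $\pi_1(L)$ lies in $\Z^2$, so $L$ lifts to $U/\Z^2 \subset T^*(\Orb/\Z^2)$. This set misses the zero section, contradicting \Cref{thm:symp}(2).

For the rest of the section, $M$ is toroidal and $\phi^t$ is not orbit equivalent to a suspension. We keep the cycle $\Loz$ and the graphs $Z_\Lambda$ from \Cref{sec:cycles}.

\subsection{Tubes at the corners}

Let $a$ be a corner with stabilizer $\langle g \rangle$. On the set of covectors with $p_y>0$ over its linear chart, introduce coordinates
$$X=x\,p_y^{-1/\kappa}, \qquad Y=y\,p_y, \qquad S=p_x\,p_y^{1/\kappa}, \qquad w=\log p_y.$$
The first three are $g$-invariant, while $g$ translates $w$ by $-b$. We have $\rho=|X|^\kappa Y$ and
\begin{equation} \label{eq:localform}
\lambda=p_x\,dx+p_y\,dy=S\,dX+dY+\left(\frac{XS}{\kappa}-Y\right)dw.
\end{equation}
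For small $\delta>0$, consider the planar region
$$R(\delta)=\{(X,S) \mid |X| \leq \delta,\ |XS| \leq \kappa\}.$$
The \textbf{tube} over a subset $c \subset R(\delta)$ is
$$T_a(c)=\{(X,Y,S,w) \mid (X,S) \in c,\ Y=XS/\kappa,\ w \in \R\}.$$
If $c$ is a smooth embedded arc, then \eqref{eq:localform} shows that $T_a(c)/\langle g \rangle$ is a Lagrangian annulus, on which $\lambda=S\,dX+dY$.

The region $R(\delta)$ is bounded by four branches of the hyperbolas $XS=\pm\kappa$, together with two vertical segments. On the graph of the differential of $\mathrm{sign}(y)\log|\rho|$ we have
$$Y=\mathrm{sign}(y), \qquad XS=\kappa\,\mathrm{sign}(y), \qquad \mathrm{sign}(X)=\mathrm{sign}(x).$$
So by \Cref{prop:graphs}(3), for small $\delta$, the end of $Z_\Lambda$ at a corner $a$ of $\Lambda$ is the tube over one of the four branches. Different quadrants give different branches. Let $Z_\Lambda(\delta)$ be what is left of $Z_\Lambda$ after removing the parts $|X|<\delta$ of its two ends. Modulo its stabilizer, this is a compact annulus.

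\begin{lemma} \label{lemma:tubes}
For sufficiently small $\delta$, the sets $T_a(R(\delta))$, where $a$ ranges over all corners, lie in $U$ and are pairwise disjoint. Moreover $T_a(R(\delta))$ meets $\bigcup_\Lambda Z_\Lambda(\delta)$ only along the two boundary lines at $a$.
\end{lemma}
\begin{proof}
On $T_a(R(\delta))$ we have $|\rho| \leq \delta^\kappa$ and $xp_x=\kappa yp_y$. By \Cref{lemma:chart}(3),
\begin{equation} \label{eq:stablepart}
p(\partial_y+\sigma\partial_x)=(1+O(\delta^\kappa))\,p_y.
\end{equation}
So these sets lie in $U$ for small $\delta$.

Let $U_0 \subset U$ be the closed set of covectors that annihilate the unstable direction. Let $\nu:U \to U_0$ be the equivariant continuous retraction that preserves the value of a covector on the stable direction. For each corner $a$, let $\mathcal{B}_a \subset U_0$ consist of the covectors over the stable leaf of $a$ with $|yp_y| \leq 1$. Each $\mathcal{B}_a$ is compact modulo the stabilizer of $a$. These sets are pairwise disjoint, since distinct corners lie on distinct stable leaves, and they fall into finitely many $G$-orbits. As $G$ acts properly on $U_0$, they have an equivariant family of pairwise disjoint neighborhoods.

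Modulo $\langle g \rangle$, a point of $T_a(R(\delta))$ has $w$ bounded. It then has $x=O(\delta)$ and $|yp_y| \leq 1$. Together with \eqref{eq:stablepart}, this shows that $\nu(T_a(R(\delta)))$ lies in any given $g$-invariant neighborhood of $\mathcal{B}_a$ once $\delta$ is small. Hence there is a $\delta_0$ for which the sets $T_a(R(\delta_0))$ are pairwise disjoint and the ends of the $Z_\Lambda$ have the form described above for $|X| \leq \delta_0$.

The set $\bigcup_\Lambda \nu(Z_\Lambda(\delta_0))$ is compact modulo $G$, and misses every $\mathcal{B}_a$ by \Cref{prop:graphs}(2). So for small $\delta<\delta_0$, the sets $T_a(R(\delta))$ miss every $Z_\Lambda(\delta_0)$. The remaining parts of the $Z_\Lambda(\delta)$ are tubes over the portions $\delta \leq |X|<\delta_0$ of the branches. By the choice of $\delta_0$, they meet $T_a(R(\delta))$ only at the corner $a$, where $|X|=\delta$.
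\end{proof}

\subsection{Closing up and cancelling the period}

Fix $\delta$ as in \Cref{lemma:tubes}. At each corner $a$, the two members of $\Loz$ single out two of the four branches. Choose, equivariantly, a smooth embedded arc $c_a \subset R(\delta)$ that joins the points $|X|=\delta$ of these two branches and agrees with the branches near its endpoints. By \Cref{prop:graphs}(1) and \Cref{lemma:tubes},
$$L=\left(\bigcup_{\Lambda \in \Loz} Z_\Lambda(\delta) \cup \bigcup_a T_a(c_a)\right)\Big/G$$
is a smoothly embedded closed Lagrangian in $V$. It consists of finitely many annuli glued end to end in a circle, so it is a torus or a Klein bottle.

The group $H_1(L)$ is generated by the core of one of the annuli and a loop going once around the circle of annuli. The form $\lambda$ has period zero on the core, since it restricts to $df_\Lambda$ on $Z_\Lambda$ and $f_\Lambda$ is defined on $A_\Lambda$.

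To deal with the other period, let $a$ be a crossing corner, and keep the arcs at all other orbits of corners fixed. By \eqref{eq:localform}, the period equals $\pm\int_{c_a}S\,dX$ plus a constant that does not depend on $c_a$. Because $a$ is crossing, the endpoints of $c_a$ lie at $X=-\delta$ and at $X=\delta$. We can therefore take $c_a$ to be the graph of any smooth function $S(X)$ on $[-\delta,\delta]$ which has the prescribed germs at the endpoints and satisfies $|S(X)| \leq \kappa/|X|$. Since $1/|X|$ is not integrable at $0$, the integrals of such functions take every real value. For a suitable choice the second period vanishes, and $L$ is exact. This completes the proof of \Cref{thm:toroidal}. \qed

\end{document}
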